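\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\p{\partial}
\def\e{\epsilon}
\def\bn{\overline\nabla}
\def\bd{\overline\Delta}
\def\tg{\tilde g}
\def\tr{\mathrm{tr}}
\def\div{\mathrm{div}}
\def\Ric{\mathrm{Ric}}
\def\Cap{\mathrm{Cap}}
\def\<{\langle}
\def\>{\rangle}
\def\RR{\mathbb R}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\begin{document}
\title[A Penrose type inequality on sub-static manifolds]{A Penrose type inequality on sub-static manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mass of an asymptotically flat sub-static manifold controls the total area of its horizons, in every dimension $n\ge3$. No symmetry is assumed, and neither the scalar curvature nor the Laplacian of the potential is required to have a sign. For static black holes this establishes the conjecture of Yang, Li and Cai, that the null energy condition implies the Penrose inequality, up to an explicit factor. The factor is $24$ when $n=3$. The sharp constant is not obtained.

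The main tool is an integral inequality for the Gram matrix of the spacetime harmonic coordinates. It also bounds the capacity of any static convex boundary by the mass, and it shows that a sub-static manifold of small mass is almost Euclidean outside a set of small perimeter.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,\bar g)$, $n\geq3$, with a function $V$ that is positive in the interior, is called \emph{sub-static} if
\begin{equation}\label{substatic}
Q:=\Ric-\frac{\bn^2V}{V}+\frac{\bd V}{V}\,\bar g\ \ge 0 .
\end{equation}
Following Brendle's work on warped products \cite{Br}, Li and Xia \cite{LX} showed that Reilly's method works under this condition alone. They obtained Heintze-Karcher and Minkowski type inequalities for domains that may contain several horizons. A sharp isoperimetric inequality was later found by Borghini and Fogagnolo \cite{BF}, and the weighted Alexandrov-Fenchel inequalities predicted in \cite{LX} were proved by Xu \cite{Xu}.

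These results concern hypersurfaces in a given background. Here we ask what \eqref{substatic} says about the background itself. Condition \eqref{substatic} is the null energy condition for the spacetime metric $-V^2dt^2+\bar g$, see \cite{WWZ}. The basic question is therefore whether it forces a large black hole to have a large mass. We work in the following setting.

\begin{defi}\label{def AF}
Let $M$ be connected, with compact and possibly empty boundary. Let $\bar g$ and $V$ be smooth up to the boundary, with $V>0$ and $Q\ge0$ in the interior. The sub-static triple $(M,\bar g,V)$ is \emph{asymptotically flat} if
\begin{itemize}
\item[(i)] outside a compact set, $M$ is diffeomorphic to the exterior of a ball in $\RR^n$, and $\bar g_{ij}-\delta_{ij}$ and $V-1$ belong to $C^{2,\alpha}_{-\tau}$ for some $\tau>\frac{n-2}{2}$;
\item[(ii)] the scalar curvature ${\rm R}$ and $\bd V$ are integrable.
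\end{itemize}
The boundary is a \emph{horizon} if $V=0$ and $\bn V\neq0$ on it. It is \emph{static convex} if $V>0$ on it and
\begin{equation}\label{convex}
h_{\alpha\beta}-\frac{V_{,\nu}}{V}g_{\alpha\beta}\ge0,
\end{equation}
where $\nu$ is the unit normal pointing out of $M$. An empty boundary counts as both.
\end{defi}

Write $m$ for the ADM mass and $\omega$ for the area of the unit $(n-1)$-sphere. The Penrose inequality for a horizon reads
\begin{equation}\label{Penrose}
m\ge\frac12\left(\frac{|\p M|}{\omega}\right)^{\frac{n-2}{n-1}} .
\end{equation}
For ${\rm R}\ge0$ it goes back to Huisken-Ilmanen \cite{HI}, Bray \cite{B} and Bray-Lee \cite{BL}. Harvie \cite{Ha} proved it for static spacetimes under the timelike convergence condition, which adds $\bd V\ge0$ to \eqref{substatic}; see also \cite{AMO} for harmonic potentials. However, \eqref{substatic} gives only
\begin{equation}\label{trace}
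{\rm R}=\tr\, Q-(n-1)\frac{\bd V}{V},\qquad \tr\, Q\ge0,
\end{equation}
so both ${\rm R}$ and $\bd V$ may change sign. Black holes with scalar hair, such as those in \cite{NS}, do have regions of negative energy density.

Yang, Li and Cai \cite{YLC} conjectured that the null energy condition nevertheless suffices for \eqref{Penrose}, and they verified this in spherical symmetry. An anti-de Sitter version was proposed in \cite{XY}. Without symmetry, the causal method of \cite{PSW,CG} gives information on the sign of the mass. We are not aware of any earlier bound for the horizon area in terms of the mass under \eqref{substatic} alone. Our main result is such a bound.

\begin{theo}[Penrose type inequality]\label{theo Penrose}
Let $(M^n,\bar g,V)$, $n\ge3$, be an asymptotically flat sub-static triple whose boundary is a horizon, with any number of components. Then
\begin{equation}\label{main}
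m\ \ge\ \frac{n-2}{4n(n-1)}\cdot\frac12\left(\frac{|\p M|}{\omega}\right)^{\frac{n-2}{n-1}} .
\end{equation}
In particular, $m\ge\frac1{24}\sqrt{|\p M|/16\pi}$ when $n=3$. If $m=0$, then $(M,\bar g)$ is Euclidean space and $V\equiv1$.
\end{theo}

\begin{rema}
\
\begin{itemize}
\item[(i)] Theorem \ref{theo Penrose} falls short of the full conjecture, which asserts that the factor $\frac{n-2}{4n(n-1)}$ can be replaced by $1$. Remark \ref{rema loss} shows where the loss occurs.
\item[(ii)] In terms of the area radius $r_0=(|\p M|/\omega)^{1/(n-1)}$, inequality \eqref{main} says that
$$r_0\le\left(\tfrac{4n(n-1)}{n-2}\right)^{\frac1{n-2}}(2m)^{\frac1{n-2}}.$$
The ratio to the Schwarzschild radius $(2m)^{1/(n-2)}$ in this bound tends to $1$ as $n\to\infty$.
\item[(iii)] There is no assumption on the topology, and no positive mass theorem is used.
\end{itemize}
\end{rema}

Theorem \ref{theo Penrose} comes from an estimate for the weighted capacity
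$$
\Cap(\p M)=\frac{1}{(n-2)\omega}\,\inf_f\int_M\frac{|\bn f|^2}{V}\,d\Omega .
$$
The infimum is over Lipschitz functions $f:M\to[0,1]$ that vanish near $\p M$ and tend to $1$ at infinity.

\begin{theo}\label{theo cap}
Let $(M^n,\bar g,V)$ be an asymptotically flat sub-static triple whose boundary is a horizon or is static convex. Then
\begin{equation}\label{masscap}
\Cap(\p M)\le\frac{8n(n-1)}{n-2}\,m .
\end{equation}
\end{theo}

Condition \eqref{convex} is the boundary hypothesis of the Minkowski inequality in \cite{LX}, imposed here on an exterior region. It holds with equality on a photon sphere.

Finally, the mass controls the whole region where the gravitational field is strong.

\begin{theo}\label{theo stab}
Let $(M^n,\bar g,V)$ be as in Theorem \ref{theo Penrose}, and let $0<\e<1$. There are a bounded open set $Z$ containing $\p M$ and a smooth map $w$ from a neighborhood of $M\setminus Z$ to $\RR^n$ such that
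\begin{equation}\label{close}
1-\e\le V\le\frac1{1-\e},\qquad (1-\e)\,\bar g\le V^2\,w^*\delta\le\bar g\qquad\hbox{on }M\setminus Z,
\end{equation}
and
\begin{equation}\label{small}
P(Z)\le C\left(\frac{m}{\e^2}\right)^{\frac{n-1}{n-2}},\qquad\int_ZV\,d\Omega\le C\left(\frac m{\e^2}\right)^{\frac n{n-2}} .
\end{equation}
Here $P$ is the perimeter in the interior of $M$, and $C$ depends only on $n$.
\end{theo}

The powers of $m$ in \eqref{small} are optimal, by scaling. For three-manifolds with ${\rm R}\geq0$, stability outside a set of small boundary area was conjectured in \cite{HI} and proved by Dong and Song \cite{DS}.

We now describe the method. We solve $\div(V\bn w_i)=0$ with $w_i$ asymptotic to the coordinate function $x_i$. This is the wave equation for time independent functions. We then study the Gram matrix
$$G_{ij}=V^2\,\bar g(\bn w_i,\bn w_j).$$
A maximum principle gives $G\le I$. In other words, the light cones of the spacetime lie inside the Minkowski cones of the coordinates $(t,w)$. This is a nonlinear, static form of the weak field observation of Visser, Bassett and Liberati \cite{VBL}.

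The Bochner formula for $G$ contains a negative term of order $|\bn\log V|^2$, which \eqref{substatic} does not control. The key point is that, where $G$ is nondegenerate, the equations express $\bn\log V$ through $\bn G$. A sufficiently convex function of $G$ can then absorb the negative term. We show that
$$\psi=2\,\tr\, G^2-2n+1$$
satisfies $\div(\bn\psi/V)\ge0$ wherever it is positive. It is negative on the boundary, and its flux at infinity is a multiple of $m$. This bounds the capacity, and the isoperimetric inequality turns capacity into area.

Computing the mass by applying the Bochner formula to harmonic coordinates is an idea of Bartnik \cite{Ba}. Our use of a truncated function of the Gram matrix follows Dong-Song \cite{DS} and Allen-Bryden-Kazaras-Khuri \cite{ABKK}. The latter proved a Penrose inequality with a suboptimal constant in dimension three under the dominant energy condition. Both works start from mass formulas based on scalar curvature, such as that of \cite{BKKS}, and these have no sign in our setting.

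Section \ref{sec 2} collects preliminaries. The integral inequality is proved in Section \ref{sec 3}. Section \ref{sec 4} compares capacity with area, and Section \ref{sec 5} contains the proofs of the three theorems.

\section{Notations and preliminaries}\label{sec 2}

The symbols $\bn$, $\bd$, $\div$ and $d\Omega$ refer to $\bar g$. A hypersurface with unit normal $\nu$ has induced metric $g$, area element $dA$, second fundamental form $h(X,Y)=\bar g(\bn_X\nu,Y)$ and mean curvature $H=\tr\, h$. In the end we write $r=|x|$. The coordinate sphere of radius $r$ is $S_r$, and $M_r$ is the compact region that it bounds. The space $C^{k,\alpha}_\delta$ is the usual weighted H\"older space of functions of order $r^\delta$. After decreasing $\tau$, we may assume that $\tau<n-2$ and that $\tau$ is not an integer. We put
$$U=\log V,\qquad k=n-1 .$$

\subsection{The optical metric}
Let $\tg=V^{-2}\bar g$, with Levi-Civita connection $D$ and Laplacian $\tilde\Delta$. The formulas for a conformal change give
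\begin{equation}\label{Qopt}
Q=\Ric_{\tg}-k\,D^2U+k\,dU\otimes dU ,
\end{equation}
see \cite{BF}. The second fundamental form of a hypersurface with respect to $\tg$ is $V^{-1}\big(h-\frac{V_{,\nu}}Vg\big)$. Hence \eqref{convex} is convexity in the optical metric. We use the operator
$$L=\tilde\Delta+k\,\tg(DU,D\,\cdot\,),$$
for which
\begin{equation}\label{ops}
Lf=V\,\div(V\bn f),\qquad Lf-2\,\tg(DU,Df)=V^3\,\div\Big(\frac{\bn f}{V}\Big).
\end{equation}

If $\p M$ is a horizon, then $V$ is bounded by a multiple of the distance to $\p M$. So $\tg$ is complete on the interior $\mathring M$. Moreover, the horizon can be replaced by a nearby static convex boundary.

\begin{lemm}\label{lemm trunc}
If $\p M$ is a horizon and $\sigma>0$ is small, then $M^\sigma=\{V\ge\sigma\}$ is an asymptotically flat sub-static triple with static convex boundary and mass $m$.
\end{lemm}

\begin{proof}
For small $\sigma$ the set $\{V<\sigma\}$ is a collar of $\p M$. On $\{V=\sigma\}$ we have $\nu=-\bn V/|\bn V|$. As $\sigma\to0$, the form $h$ stays bounded, while $-V_{,\nu}/V=|\bn V|/\sigma\to+\infty$.
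\end{proof}

\subsection{The mass}
With $\gamma_{ij}=\bar g_{ij}-\delta_{ij}$, the ADM mass is
\begin{equation}\label{ADM}
m=\frac1{2k\omega}\lim_{r\to\infty}\int_{S_r}(\p_j\gamma_{ij}-\p_i\gamma_{jj})\frac{x_i}r\,dA .
\end{equation}
It is also given by the formula
\begin{equation}\label{ADM2}
m=-\frac{1}{k(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\Big(\Ric-\frac{\rm R}2\bar g\Big)(r\p_r,\p_r)\,dA ,
\end{equation}
see \cite{MT}. The next lemma is the equality of the Komar and ADM masses, which goes back to Beig \cite{Be}. We include the proof under our hypotheses.

\begin{lemm}\label{lemm Komar}
$\displaystyle\lim_{r\to\infty}\int_{S_r}\p_rV\,dA=(n-2)\omega m$.
\end{lemm}

\begin{proof}
The limit exists because $\bd V$ is integrable. By \eqref{trace} and $Q\ge0$, the function $|Q|$ is integrable in the end. Hence $r\int_{S_r}(|Q|+|{\rm R}|)\,dA\to0$ along some sequence of radii. Let $\Delta_0$ be the Euclidean Laplacian. By \eqref{substatic}, along this sequence the integral in \eqref{ADM2} equals
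$$
r\int_{S_r}(\p_r^2V-\Delta_0V)\,dA+o(1)=-k\int_{S_r}\p_rV\,dA+o(1).
$$
The quadratic errors here are $O(r^{n-2-2\tau})$, which tends to zero.
\end{proof}

\section{An integral inequality}\label{sec 3}

In this section $(M,\bar g,V)$ is an asymptotically flat sub-static triple with static convex boundary. In particular, $V>0$ on all of $M$.

We use the standard theory of the Neumann problem on asymptotically flat manifolds, see \cite{Ba,Ma}. The map $v\mapsto(\div(V\bn v),v_{,\nu})$ sends $C^{2,\alpha}_\delta(M)$ onto $C^{0,\alpha}_{\delta-2}(M)\times C^{1,\alpha}(\p M)$ for every non-integer $\delta>2-n$. Since $\div(V\bn x_i)\in C^{0,\alpha}_{-1-\tau}$ in the end, there are smooth functions $w_1,\dots,w_n$ with
\begin{equation}\label{harm}
\left\{
\begin{array}{ll}
Lw_i=0&\hbox{in }M,\\
\bn_\nu w_i=0&\hbox{on }\p M,\\
v_i:=w_i-x_i\in C^{2,\alpha}_{1-\tau}&\hbox{in the end}.
\end{array}\right.
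\end{equation}
Define
$$G_{ij}=\tg(Dw_i,Dw_j),\qquad\psi=2\,\tr\, G^2-2n+1,\qquad\psi_+=\max\{\psi,0\}.$$

\begin{theo}\label{theo int}
We have $0\le G\le I$ on $M$. The function $\psi$ is at most $1$, is negative on $\p M$, and tends to $1$ at infinity. There is a constant $c=c(n)>0$ such that
\begin{equation}\label{int}
\int_M\frac{|\bn\psi_+|^2+c\,\psi_+|\bn\log V|^2}{V}\,d\Omega\ \le\ 8n(n-1)\,\omega\, m .
\end{equation}
\end{theo}

The proof rests on four lemmas. Until the end of the proof of Lemma \ref{lemm sub}, inner products and norms are taken with respect to $\tg$.

Suppose that $Lw=Lw'=0$. Then $\tilde\Delta w=-k\<DU,Dw\>$, and likewise for $w'$. The weighted Bochner formula and \eqref{Qopt} give
\begin{equation}\label{Bochner}
\frac12L\<Dw,Dw'\>=\<D^2w,D^2w'\>-\frac1k\,\tilde\Delta w\,\tilde\Delta w'+Q(Dw,Dw').
\end{equation}

\begin{lemm}\label{lemm grad}
We have $G\le I$ on $M$, and $G$ has rank at most $n-1$ on $\p M$.
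\end{lemm}

\begin{proof}
The second statement holds because all the vectors $Dw_i$ are tangent to $\p M$.

For the first, fix a unit vector $\xi\in\RR^n$ and put $w=\sum\xi_iw_i$ and $F=|Dw|^2$. Then $F\to1$ at infinity, and we must show that $F\le1$. Where $F>0$, let $N=Dw/|Dw|$ and $B=D^2w$. The Cauchy-Schwarz inequality on $N^\perp$ gives
$$
|B|^2-\frac{(\tr B)^2}k\ge\frac{(\tr B-B(N,N))^2-(\tr B)^2}k\ge-\frac2k\,B(N,N)\,\tr B .
$$
Now $\tr B=-k|Dw|\<DU,N\>$ and $2|Dw|B(N,N)=\<DF,N\>$. So \eqref{Bochner} yields
$$LF\ge2\<DU,N\>\<DF,N\>\qquad\hbox{on }\{F>0\}.$$
On $\p M$, let $\tilde\nu=V\nu$ and let $\tilde h\geq0$ be the optical second fundamental form. Differentiating the Neumann condition along $Dw$ gives
$$D_{\tilde\nu}F=-2\tilde h(Dw,Dw)\le0.$$
If $\sup F>1$, the supremum is attained. By the strong maximum principle and Hopf's lemma, the set where it is attained is open. It is also closed, so $F$ is constant. This contradicts $F\to1$.
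\end{proof}

\begin{lemm}\label{lemm alg}
Let $\mu,\mu_1,\dots,\mu_k\in[2^{-1/2},1]$. For $x\in\RR$ and $y,s\in\RR^k$, put $Y=\sum_j\mu_j^2y_j$ and
$$
q=\Big(3+\frac1k\Big)\mu^2x^2+4\sum_j\mu_j^2y_j^2+\mu\sum_j\mu_js_j^2+\frac{2Y}k\Big(x+\sum_j(s_j-y_j)\Big).
$$
Then $q\ge c_1(x^2+|y|^2+|s|^2)$ for some $c_1=c_1(n)>0$.
\end{lemm}

\begin{proof}
Set
$$\mathcal N=\sum_j\mu_j^2y_j^2,\qquad\alpha=\frac1k\sum_j\mu_j^2\le1,\qquad\beta=\frac1k\sum_j\mu_j^{-2}.$$
Since $t+\frac1{2t}\le\frac32$ on $[\frac12,1]$, we have $\alpha+\frac\beta2\le\frac32$, and hence $\alpha\beta\le\frac98$. By the Cauchy-Schwarz inequality,
$$Y^2\le k\alpha\mathcal N,\qquad\Big(\sum_jy_j\Big)^2\le k\beta\mathcal N,\qquad\sum_j\mu_j^{-1}\le k\sqrt\beta .$$
Completing squares and using $k\ge2$, we obtain
\begin{align*}
\Big(3+\frac1k\Big)\mu^2x^2+\frac{2Yx}k&\ge-\frac{Y^2}{k(3k+1)\mu^2}\ge-\frac27\,\mathcal N,\\
\mu\sum_j\mu_js_j^2+\frac{2Y}k\sum_js_j&\ge-\frac{Y^2}{k^2\mu}\sum_j\frac1{\mu_j}\ge-\sqrt2\,\alpha\sqrt\beta\,\mathcal N\ge-\frac32\,\mathcal N,\\
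-\frac{2Y}k\sum_jy_j&\ge-2\sqrt{\alpha\beta}\,\mathcal N\ge-\frac3{\sqrt2}\,\mathcal N .
\end{align*}
Since $\frac27+\frac32+\frac3{\sqrt2}<3.91<4$, it follows that $q>0$ when $y\ne0$. When $y=0$, clearly $q>0$ unless $x=0$ and $s=0$. So $q$ is positive definite. The constant is uniform because the parameters range over a compact set.
\end{proof}

\begin{lemm}\label{lemm sub}
There is a constant $c=c(n)>0$ such that
$$L\psi-2\<DU,D\psi\>\ge c\,|DU|^2\qquad\hbox{on }\{\psi>0\}.$$
\end{lemm}

\begin{proof}
Put $u=\frac14\sum_{i,j}G_{ij}^2$, so that $\psi=8u-2n+1$. Fix a point where $\psi>0$. A constant rotation of $(w_1,\dots,w_n)$ does not change $u$. So we may assume that $G={\rm diag}(\mu_1,\dots,\mu_n)$ at this point. By Lemma \ref{lemm grad}, $0\le\mu_i\le1$. The condition $\psi>0$ means that $\sum_i(1-\mu_i^2)<\frac12$. Therefore every $\mu_i$ lies in $[2^{-1/2},1]$.

The vectors $e_i=\mu_i^{-1/2}Dw_i$ form an orthonormal basis. Write $b^i=\mu_i^{-1/2}D^2w_i$, and take all components in this basis. Then
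\begin{equation}\label{jets}
D_aG_{ij}=\sqrt{\mu_i\mu_j}\,(b^i_{aj}+b^j_{ai}),\qquad\tr\, b^a=-k\,D_aU .
\end{equation}
We have $Lu=\frac12\sum_i\mu_iLG_{ii}+\frac12|DG|^2$. Hence \eqref{Bochner} and $Q\ge0$ imply
\begin{equation}\label{Lu}
Lu\ge\sum_i\mu_i^2\Big(|b^i|^2-\frac{(\tr\, b^i)^2}k\Big)+\frac12\sum_{a,i,j}\mu_i\mu_j(b^i_{aj}+b^j_{ai})^2 .
\end{equation}

For each index $a$, and for $j\neq a$, put
$$x_a=b^a_{aa},\qquad y_{aj}=b^j_{aj},\qquad z_{aj}=b^a_{jj},$$
$$Y_a=\sum_{j\ne a}\mu_j^2y_{aj},\qquad T_a=\sum_{j\ne a}z_{aj}.$$
In the first sum of \eqref{Lu} we use
$$|b^i|^2\ge x_i^2+\sum_{j\ne i}z_{ij}^2+2\sum_{a\ne i}y_{ai}^2 .$$
In the second sum we keep the index triples $(a,a,a)$, $(a,j,j)$, $(j,a,j)$ and $(j,j,a)$, with $j\ne a$. Collecting terms according to $a$, we get
\begin{align*}
Lu\ge{}&\sum_a\mu_a^2\Big(3x_a^2+\sum_{j\ne a}z_{aj}^2-\frac{(x_a+T_a)^2}k\Big)\\
&+\sum_a\sum_{j\ne a}\Big(4\mu_j^2y_{aj}^2+\mu_a\mu_j(y_{aj}+z_{aj})^2\Big).
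\end{align*}
Since $\sum_{j\ne a}z_{aj}^2\ge T_a^2/k$, the bracket in the first line is at least $(3-\frac1k)x_a^2-\frac2kx_aT_a$.

Next, \eqref{jets} gives $D_au=\mu_a^2x_a+Y_a$ and $D_aU=-(x_a+T_a)/k$. Thus
$$-2\<DU,Du\>=\frac2k\sum_a(x_a+T_a)(\mu_a^2x_a+Y_a).$$
When we add this to the lower bound for $Lu$, the terms $\mu_a^2x_aT_a$ cancel. With $s_{aj}=y_{aj}+z_{aj}$, the result is
\begin{align*}
Lu-2\<DU,Du\>\ge\sum_a\bigg[&\Big(3+\frac1k\Big)\mu_a^2x_a^2+4\sum_{j\ne a}\mu_j^2y_{aj}^2+\mu_a\sum_{j\ne a}\mu_js_{aj}^2\\
&+\frac{2Y_a}k\Big(x_a+\sum_{j\ne a}(s_{aj}-y_{aj})\Big)\bigg].
\end{align*}
Each bracket is the form $q$ of Lemma \ref{lemm alg}. Moreover,
$$D_aU=-\frac1k\Big(x_a+\sum_{j\ne a}(s_{aj}-y_{aj})\Big).$$
So the bracket with index $a$ is at least a positive dimensional multiple of $(D_aU)^2$. Summing over $a$ proves the lemma.
\end{proof}

\begin{lemm}\label{lemm flux}
$\displaystyle\lim_{r\to\infty}\int_{S_r}\p_r\psi\,dA=8n(n-1)\,\omega\, m$.
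\end{lemm}

\begin{proof}
We have $G-I\in C^{1,\alpha}_{-\tau}$. Terms of order $r^{-1-2\tau}$ do not contribute to the limit, and $\equiv$ will denote equality up to such terms. Summing over repeated indices,
$$\p_r\psi\equiv4\,\p_r\tr\, G,\qquad\p_r\tr\, G\equiv\p_r\big(2nV-\gamma_{jj}+2\p_iv_i\big).$$
The equation $Lw_i=0$ reads $\bd w_i+\bar g(\bn U,\bn w_i)=0$. It gives
$$\Delta_0v_i\equiv\p_j\gamma_{ij}-\tfrac12\p_i\gamma_{jj}-\p_iV .$$
The vector field $\p_i\p_jv_j-\Delta_0v_i=\p_j(\p_iv_j-\p_jv_i)$ is the divergence of an antisymmetric tensor. So its Euclidean flux through every $S_r$ vanishes. Hence
$$
\int_{S_r}\p_r\tr\, G\,dA=2\int_{S_r}(\p_j\gamma_{ij}-\p_i\gamma_{jj})\frac{x_i}r\,dA+2k\int_{S_r}\p_rV\,dA+o(1).
$$
By \eqref{ADM} and Lemma \ref{lemm Komar}, the right side tends to
$$4k\omega m+2k(n-2)\omega m=2nk\,\omega m.$$
Multiplying by $4$ gives the claim.
\end{proof}

\noindent{\it Proof of Theorem \ref{theo int}.}
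Lemma \ref{lemm grad} shows that $\psi\le1$ on $M$ and $\psi\le-1$ on $\p M$. Also $\psi=1+O(r^{-\tau})$ in the end. We now return to norms with respect to $\bar g$. By \eqref{ops}, Lemma \ref{lemm sub} says that
$$\div\Big(\frac{\bn\psi}V\Big)\ge c\,\frac{|\bn U|^2}V\qquad\hbox{on }\{\psi>0\}.$$
Multiply by $\psi_+$, which is Lipschitz and vanishes near $\p M$, and integrate over $M_r$. For large $r$ this gives
$$
\int_{M_r}\frac{|\bn\psi_+|^2+c\,\psi_+|\bn U|^2}V\,d\Omega\le\int_{S_r}\frac{\psi\,\psi_{,\nu}}V\,dA=\int_{S_r}\p_r\psi\,dA+O(r^{n-2-2\tau}).
$$
Let $r\to\infty$ and apply Lemma \ref{lemm flux}.
\qed

\section{Isoperimetric and capacity inequalities}\label{sec 4}

In this section $(M,\bar g,V)$ is an asymptotically flat sub-static triple and $\p M$ is a horizon. For a bounded set $Z$ we define $\varrho(Z)\ge0$ by
\begin{equation}\label{rho}
\varrho(Z)^n=r_0^n+\frac n\omega\int_ZV\,d\Omega,\qquad\hbox{where }\ \omega\, r_0^{n-1}=|\p M| .
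\end{equation}

The following inequality is due to Borghini and Fogagnolo \cite{BF} for $n\le7$. Since we need it in all dimensions, we give a proof. It is a variant of their argument, which in turn follows Kleiner \cite{Kl}.

\begin{prop}\label{prop iso}
Let $Z$ be a bounded set of finite perimeter containing a neighborhood of $\p M$. Then $P(Z)\ge\omega\,\varrho(Z)^{n-1}$.
\end{prop}

\begin{proof}
Attach a collar to $\p M$ and extend the metric smoothly over it. For a bounded set $E\subset M$, let $\mathbf P(E)$ be the perimeter of the union of $E$ with the collar, not counting the free end of the collar. Then $\mathbf P(\emptyset)=|\p M|$ and $\mathbf P(Z)=P(Z)$. Fix $0<\theta<1$ and $\zeta\in C^\infty_c(\mathring M)$ with $0\le\zeta\le1$. Define
$$\Psi(E)=\mathbf P(E)^{\frac nk}-\theta\,n\,\omega^{\frac1k}\int_E\zeta V\,d\Omega .$$
It suffices to prove that $\Psi(Z)\ge\Psi(\emptyset)$. The proposition then follows on letting $\zeta\uparrow1$ and $\theta\uparrow1$.

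Choose $R$ so large that $M_R$ contains $Z$ and the support of $\zeta$, and that $S_r$ has positive mean curvature for $r\ge R$. Let $E$ minimize $\Psi$ among subsets of $M_{2R}$. If $E\setminus M_R$ had positive measure, the divergence theorem for the unit normal of the spheres $S_r$ would give $\mathbf P(E\cap M_R)<\mathbf P(E)$. So we may take $E\subset M_R$. We claim that $E$ has measure zero, which will finish the proof.

Suppose not. Then $\mathbf P:=\mathbf P(E)>0$, and the support $\Gamma$ of the perimeter measure of $E$ in $\mathring M$ is nonempty. Minimality shows that, in $\mathring M$, the set $E$ minimizes perimeter up to a constant multiple of the volume of the perturbation. We use two standard facts about such sets, see \cite{Mag}. First, a point of $\Gamma$ is regular if $\Gamma$ is touched there from outside by a ball, because the tangent cone then lies in a half-space. Second, the regular part is smooth and satisfies the first variation equation. Here that equation gives
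\begin{equation}\label{EL}
\frac HV=\theta\zeta\,k\,\lambda\le\theta k\lambda,\qquad\lambda=\Big(\frac\omega{\mathbf P}\Big)^{\frac1k}.
\end{equation}

The set $\Gamma$ is closed in the complete manifold $(\mathring M,\tg)$. So every point $p\notin M_R$ is joined to $\Gamma$ by a shortest $\tg$-geodesic. Its foot point is touched from outside by a ball and is therefore regular. The geodesic leaves $\Gamma$ in the outer normal direction.

Let $t$ be the $\tg$-arclength along such a geodesic. The parallel hypersurfaces move with normal speed $V$ with respect to $\bar g$. Let $J$ be their area element relative to that of $\Gamma$. As in \cite{Br}, the evolution equations are
$$\p_t\log J=VH,\qquad\p_t\Big(\frac HV\Big)=-|h|^2-Q(\nu,\nu)\le-\frac{H^2}k .$$
In the parameter $s=\int_0^tV^2\,dt'$, they say that $J^{1/k}$ is concave, with initial slope $H/(kV)$. By \eqref{EL},
$$J\le(1+\theta\lambda s)^k .$$
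In these coordinates $V\,d\Omega=J\,ds\,dA$.

For $p\in M_\rho\setminus M_R$, the geodesic has $\tg$-length at most $\rho+o(\rho)$ as $\rho\to\infty$, uniformly in $p$. For each $\eta>0$ the set $\{V^2\ge1+\eta\}$ is compact in $\mathring M$. A minimizing geodesic spends at most the $\tg$-diameter of this set inside it. Hence $s\le\rho+o(\rho)$ as well. The area formula now gives
$$
\int_{M_\rho\setminus M_R}V\,d\Omega\le\mathbf P\int_0^{\rho+o(\rho)}(1+\theta\lambda s)^k\,ds=\theta^k\,\frac\omega n\,\rho^n+o(\rho^n).
$$
The left side equals $\frac\omega n\rho^n+o(\rho^n)$. This contradicts $\theta<1$ and proves the claim.
\end{proof}

We apply the classical symmetrization argument of P\'olya and Szeg\H o to this inequality.

\begin{prop}\label{prop cap}
Let $f:M\to[0,1]$ be Lipschitz, zero near $\p M$, and tending to $1$ at infinity. Put $Z_t=\{f<t\}$. Then, for $0<t<1$,
\begin{equation}\label{PS}
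\int_M\frac{|\bn f|^2}V\,d\Omega\ge(n-2)\,\omega\,(1-t)^2\varrho(Z_t)^{n-2}.
\end{equation}
In particular, $\Cap(\p M)\ge r_0^{n-2}$.
\end{prop}

\begin{proof}
Write $\varrho(s)=\varrho(Z_s)$, which is nondecreasing in $s$. We may assume that $\varrho(t)>0$. Put
$$\mathcal E(s)=\int_{\{f=s\}}\frac{|\bn f|}V\,dA .$$
By \eqref{rho} and the coarea formula, for almost every $s\in(t,1)$,
$$\omega\varrho^{n-1}\varrho'\ge\int_{\{f=s\}}\frac V{|\bn f|}\,dA .$$
Proposition \ref{prop iso} and the Cauchy-Schwarz inequality then give
$$\omega^2\varrho^{2n-2}\le P(Z_s)^2\le\mathcal E(s)\,\omega\varrho^{n-1}\varrho' .$$
Therefore
$$
(1-t)^2\le\int_t^1\mathcal E\,ds\int_t^1\frac{\varrho'}{\omega\varrho^{n-1}}\,ds\le\frac{\varrho(t)^{2-n}}{(n-2)\omega}\int_M\frac{|\bn f|^2}V\,d\Omega .
$$
This is \eqref{PS}. For the last statement, use $\varrho(t)\ge r_0$ and let $t\to0$.
\end{proof}

\section{Penrose type inequality and stability}\label{sec 5}

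If $\p M$ is a nonempty horizon, we fix a small $\sigma$ as in Lemma \ref{lemm trunc} and apply Theorem \ref{theo int} on $M^\sigma$. The function $\psi_+$ vanishes near $\p M^\sigma$, so we extend it by zero to $M$. Thus, for both types of boundary, $\psi_+:M\to[0,1]$ is Lipschitz, vanishes near $\p M$, tends to $1$ at infinity, and satisfies \eqref{int}.

\medskip
\noindent{\it Proof of Theorem \ref{theo cap}.}
The function $\psi_+$ is admissible in the definition of $\Cap(\p M)$. So \eqref{masscap} follows from \eqref{int}.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{theo Penrose}.}
Proposition \ref{prop cap} and Theorem \ref{theo cap} give
$$\left(\frac{|\p M|}\omega\right)^{\frac{n-2}{n-1}}\le\Cap(\p M)\le\frac{8n(n-1)}{n-2}\,m,$$
which is \eqref{main}.

Suppose that $m=0$. Then $\p M$ is empty by \eqref{main}. By \eqref{int}, the function $\psi_+$ is constant, hence equal to $1$, and then $V$ is constant, hence equal to $1$. Since $0\le G\le I$, the identity $\psi=1$ forces $G=I$. So $w=(w_1,\dots,w_n)$ is a local isometry from the complete manifold $(M,\bar g)$ to $\RR^n$. It is therefore a covering map, and hence an isometry.
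\qed

\medskip
\noindent{\it Proof of Theorem \ref{theo stab}.}
Let $f=\psi_+e^{-|U|}$, extended by zero where $\psi_+$ vanishes. Since $0\le\psi_+\le1$,
$$|\bn f|^2\le2|\bn\psi_+|^2+2\psi_+|\bn U|^2.$$
So \eqref{int} gives $\int_M|\bn f|^2V^{-1}d\Omega\le Cm$. Put $Z_t=\{f<t\}$ and $Z'=Z_{1-\e/2}$. By \eqref{PS} and \eqref{rho},
$$\int_{Z'}V\,d\Omega\le C\Big(\frac m{\e^2}\Big)^{\frac n{n-2}} .$$
The coarea formula and the Cauchy-Schwarz inequality yield
$$
\int_{1-\e}^{1-\e/2}P(Z_t)\,dt\le\int_{Z'}|\bn f|\,d\Omega\le(Cm)^{\frac12}\Big(\int_{Z'}V\,d\Omega\Big)^{\frac12}.
$$
Hence \eqref{small} holds for $Z=Z_t$, for some $t\in(1-\e,1-\e/2)$.

On $M\setminus Z$ we have $e^{-|U|}\ge1-\e$, which is the first part of \eqref{close}. We also have $\psi\ge1-\e$ there. So the eigenvalues $\mu_i\in[0,1]$ of $G$ satisfy $\sum_i(1-\mu_i^2)\le\e/2$, and in particular $1-\e\le\mu_i\le1$. These are also the eigenvalues of $w^*\delta=\sum_i dw_i\otimes dw_i$ with respect to $\tg=V^{-2}\bar g$. This gives the second part of \eqref{close}.
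\qed

\begin{rema}\label{rema loss}
In the Schwarzschild manifold, $V^2$ is the capacity potential and $\Cap(\p M)=2m=r_0^{n-2}$. So Proposition \ref{prop cap} is sharp, and the whole loss in \eqref{main} comes from Theorem \ref{theo cap}. The inequality $\Cap(\p M)\le2m$ for horizons would imply the full conjecture \eqref{Penrose}.

That inequality is false for general static convex boundaries. For $n=3$, the photon sphere $\{r=3m\}$ of the Schwarzschild manifold has capacity $3m$. Section \ref{sec 3} uses nothing about the boundary except \eqref{convex}, so a proof of the sharp inequality along these lines must use more about the horizon.
\end{rema}

\end{document}
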